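\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{{\bf C}}
\newcommand\R{{\bf R}}
\newcommand\Chat{{\hat{\C}}}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\B{\mathcal{B}}
\newcommand\PSL{\operatorname{PSL}}
\newcommand\Rat{\operatorname{Rat}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Ratbar{\overline{\Rat}}
\newcommand\Mbar{\overline{M}}
\newcommand\topic[1]{\bigskip\noindent{\bf #1}}

\begin{document}

\title[Degenerating quadratic rational maps]{Iterates and barycenters of degenerating quadratic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli space $M_2$ of quadratic rational maps can be compactified by
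recording the limits of all iterates in the sense of geometric invariant
theory, or by recording the limit of the map together with that of its
barycentered measure of maximal entropy. DeMarco proved that the two
compactifications coincide. We give a short elementary proof. For a map
$az+1+\eps/z$, the denominator of each iterate is a product along the orbit
of $z$, and passing to the limit in this product gives the limits of all
iterates at once.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq 2$, and write $M_d=\Rat_d/\PSL_2\C$ for the space of M\"obius
conjugacy classes of rational maps of degree $d$. Passing to the $n$-th iterate
gives a map
$$\Phi_n: M_d\to M_{d^n}.$$
Geometric invariant theory provides a compactification $\Mbar_d$ of $M_d$
\cite{Si}, but for $n\geq 2$ the map $\Phi_n$ has no continuous extension to it.
DeMarco \cite{De2} introduced two finer compactifications and proved that they
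agree in degree $2$. Our purpose is to give a short proof of her theorem.

\topic{Recording the iterates.}
The first compactification, $\hat M_d$, is the closure of the image of $M_d$ under
$$[f]\mapsto ([f],[f^2],[f^3],\ldots)\in\prod_{n\geq 1}\Mbar_{d^n}.$$
By the definition of the product topology, this is also the inverse limit of
the closures of $M_d$ in the finite products.

\topic{Recording the measure.}
Regard $\Chat$ as the unit sphere in $\R^3$. A probability measure on $\Chat$ is
{\bf barycentered} if all its atoms have mass less than $1/2$ and its Euclidean
center of mass is the origin. Let $\overline{BCM}$ be the weak closure of the set
of such measures, and put $\B=\overline{BCM}/SO(3)$, a compact metrizable space.
The measure of maximal entropy $\mu_f$ of a rational map has a barycentered
M\"obius image, which determines a point $\langle\mu_f\rangle\in\B$. The second
compactification, $X_d$, is the closure of the image of $M_d$ under
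$$[f]\mapsto([f],\langle\mu_f\rangle)\in\Mbar_d\times\B.$$

\topic{Degree two.}
We prove the following result, which is Theorem 1.1 of \cite{De2}.

\begin{theorem}[DeMarco]\label{main}
The identity map of $M_2$ extends to a homeomorphism $\hat M_2\to X_2$.
\end{theorem}

\begin{cor}
Each $\Phi_n$ extends to a continuous map $X_2\to X_{2^n}$. Any compactification
of $M_2$ on which all the maps $\Phi_n:M_2\to\Mbar_{2^n}$, $n\geq1$, extend
continuously has a continuous map onto $X_2$ extending the identity.
\end{cor}

\begin{proof}
By the theorem, $[f]\mapsto([f^n],\langle\mu_f\rangle)$ extends continuously to
$X_2$. Its values lie in $X_{2^n}$ because $\mu_{f^n}=\mu_f$. The second
assertion holds for $\hat M_2$ by construction.
\end{proof}

\topic{The method.}
One normal form, $f(z)=az+1+\eps/z$ with $\eps\to0$, reaches the whole boundary of
$M_2$. If $g(z)=az+b+c/z$, then the denominator of $g^n$ is
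$$z^{2^{n-1}}\,g(z)^{2^{n-2}}\cdots g^{n-2}(z)^2\,g^{n-1}(z).$$
So the limit of $g^n$ as a pair of polynomials, common factors included, can be
read from the limits of generic orbits. This gives one formula for the limits of
all iterates at all boundary points, and one stability check covers them all.
The limiting measures are then found from their invariance equation.

\topic{Earlier work.}
The proof in \cite{De2} starts from Epstein's asymptotic estimates \cite{Ep},
finds the limits of the iterates by counting preimages, and relies on the theory
of iteration, composition and limiting measures for degenerate maps in
\cite{De1,De2}. Kiwi and Nie \cite{KN} obtained one half of the theorem in every
degree: the identity extends to a continuous map $\hat M_d\to X_d$. Their proof
goes through a structure theorem for dynamics on trees of spheres. Okuyama
\cite{Ok} recently recovered DeMarco's description of $\hat M_2$, over any
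algebraically closed field of characteristic $0$, using Berkovich dynamics.
The argument below uses none of these results; its inputs are the four classical
facts listed in Section \ref{background}.

Several of its ideas do come from earlier work. The normal form is a rescaling of
one used by Milnor \cite{Mi}. The limit $z+\tau+1/z$ goes back to Stimson \cite{St}
and Epstein \cite{Ep}. The parameter $\tau^2$, the limit $z+1$, the recovery of
$\tau^2$ from a cross-ratio of atoms, and the role of antipodal pairs are due to
DeMarco \cite{De2}. The invariance equation in Lemma \ref{invariance} is from
\cite{De1}, and the short proof we include is essentially that of the continuity of
pull-back in \cite[\S2]{KN}; see also \cite[Theorem 2.4]{DF}. Our product formula
resembles the formula of \cite{De1} for the iterates of a degenerate map. The
simplification comes from applying such a formula before the maps degenerate, in a
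coordinate where it takes the form above.

\topic{Outline.}
Section \ref{background} lists the facts we quote. Section \ref{normal} sets up the
normal form and its rescalings. The limits of the iterates are computed in Section
\ref{iterates}, and those of the measures in Section \ref{measures}. Theorem
\ref{main} is deduced in Section \ref{homeo}, and Section \ref{final} notes some
further consequences.

\section{Degenerate maps and classical facts}\label{background}

In this section we set up notation and state everything that is used without proof.

\topic{The space $\Ratbar_D$.}
A point of the projective space $\Ratbar_D\supset\Rat_D$ is a nonzero pair $(P:Q)$
of binary forms of degree $D$, up to scale. We write forms as polynomials in $z$ of
degree at most $D$, so that a polynomial of degree $e$ has $D-e$ roots at $\infty$.
The {\bf depth} $d_h$ of $h\in\Chat$ is the smaller of the multiplicities of $h$ as
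a root of $P$ and of $Q$, and $h$ is a {\bf hole} if $d_h>0$. The {\bf reduction} is
the rational map $\phi=P/Q$, which may be a constant in $\Chat$. The M\"obius group
acts on $\Ratbar_D$ by conjugating the homogeneous map $(P,Q):\C^2\to\C^2$. This
action moves the holes with their depths and conjugates the reduction.

\topic{(S) Stability} \cite[Theorem 2.1, Proposition 2.2]{Si}.
Let $D$ be even. A point of $\Ratbar_D$ is {\bf stable} if no conjugate of it has
$\deg P\leq D/2$ and $\deg Q<D/2$. In other words, every $h\in\Chat$ satisfies
$$d_h<D/2,\qquad\mbox{or}\qquad d_h=D/2\ \mbox{ and }\ \phi(h)\neq h.$$
The stable points form an open set. It maps continuously onto the projective variety
$\Mbar_D$, the fibers are the conjugacy classes, and $M_D$ is open in $\Mbar_D$.

\topic{(F) Fixed points} \cite[\S3]{Mi}.
The multipliers at the three fixed points of a quadratic map satisfy
$\lambda_3(1-\lambda_1\lambda_2)=2-\lambda_1-\lambda_2$. A sequence leaves every compact
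subset of $M_2$ if and only if its largest multiplier tends to $\infty$.

\topic{(M) The maximal measure} \cite{FLM,Ly,Ma}.
For $f\in\Rat_d$, the probability measure $\mu_f$ has no atoms, is supported on the
Julia set, is natural under conjugation, and varies continuously with $f$. It satisfies
$f^*\mu_f=d\,\mu_f$ and $\mu_{f^n}=\mu_f$. Here the pull-back is defined by
$\int\psi\,d(f^*\mu)=\int\sum_{f(z)=w}\psi(z)\,d\mu(w)$, with preimages counted with
multiplicity.

\topic{(B) The barycenter} \cite{DE}.
A probability measure $\mu$ on $\Chat$ whose atoms all have mass less than $1/2$ has a
barycentered M\"obius image, unique up to rotation. Its class $\langle\mu\rangle\in\B$
depends continuously on $\mu$.

\section{A normal form and its rescalings}\label{normal}

In this section we choose coordinates for a degenerating sequence and follow a generic
orbit in them.

\begin{lemma}\label{form}
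A sequence that leaves every compact subset of $M_2$ has a subsequence represented by maps
\begin{equation}\label{nf}
f_k(z)=a_kz+1+\frac{\eps_k}{z},\qquad a_k\to a\in\C,\quad\eps_k\to0.
\end{equation}
\end{lemma}

\begin{proof}
Order the multipliers so that $|\lambda_1|\leq|\lambda_2|\leq|\lambda_3|$. By (F),
$\lambda_3\to\infty$. Hence $|\lambda_2|\geq1/2$ for large $k$, since otherwise the relation
in (F) gives $|\lambda_3|\leq4$. Put the fixed point with multiplier $\lambda_2$ at $\infty$
and its other preimage at $0$. The map becomes $a_kz+b_k+c_k/z$, with $c_k\neq0$ and
$|a_k|=1/|\lambda_2|\leq2$.

At the other two fixed points, $u=1/z$ solves $c_ku^2+b_ku+a_k-1=0$, and the multiplier is
$a_k-c_ku^2=2a_k-1+v$, where $v=b_ku$. With $t_k=b_k^2/c_k$ we have
$v^2+t_kv+(a_k-1)t_k=0$, so $\lambda_3\to\infty$ forces $t_k\to\infty$. Conjugating by
$z\mapsto b_kz$ gives \eqref{nf} with $\eps_k=1/t_k$, once we pass to a subsequence on which
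$a_k$ converges.
\end{proof}

Fix a sequence \eqref{nf} until the end of Section \ref{measures}. It converges in
$\Ratbar_2$ to
$$\Lambda_a=(az^2+z:z).$$
This point has reduction $az+1$ and a hole of depth $1$ at $0$. If $a=0$, it has a second
hole of depth $1$ at $\infty$. No hole is fixed, so $\Lambda_a$ is stable. The orbit of $0$
under the reduction is
$$s_j(a)=1+a+\cdots+a^{j-1},\qquad j\geq1.$$
Let $q\geq2$ be the least $j$ with $s_j(a)=0$, and put $q=\infty$ if there is none. Thus $q$
is finite exactly when $a\neq1$ is a root of unity, and then $a^q=1$. Since $q$ is the period
of a hole under the reduction, it depends only on the conjugacy class of $\Lambda_a$.

\topic{Three rescalings.}
When $q<\infty$, pass to a subsequence so that the limit
\begin{equation}\label{kappa}
\kappa=\lim_{k\to\infty}\frac{s_q(a_k)^2}{a_k^{q-1}\eps_k}\in\Chat
\end{equation}
exists. We consider the conjugates
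$$g_k(z)=\frac{f_k(\rho_kz)}{\rho_k}=a_kz+\frac1{\rho_k}+\frac{\eps_k}{\rho_k^2\,z}$$
for three choices of scale $\rho_k$, each with a period $p$ and a limit map $G$:
$$\begin{array}{lllll}
\mbox{(a)}&\mbox{any }q:&\rho_k=1,&p=1,&G(z)=az+1;\\[3pt]
\mbox{(b)}&q<\infty,\ \kappa=\infty:\quad&\rho_k=s_q(a_k),&p=q,&G(z)=z+1;\\[3pt]
\mbox{(c)}&q<\infty,\ \kappa\in\C:&\rho_k^2=a_k^{q-1}\eps_k,\quad&p=q,\quad&G(z)=z+\tau+1/z.
\end{array}$$
In (c), $\tau$ is a square root of $\kappa$, chosen once for each $\kappa$, and the sign of
$\rho_k$ is taken so that $s_q(a_k)/\rho_k\to\tau$.

\begin{lemma}\label{orbits}
In each case, for all $z$ outside a countable set, all $m\geq0$ and all $0<j<p$,
$$g_k^{mp}(z)\to G^m(z)\qquad\mbox{and}\qquad\rho_k\,g_k^{mp+j}(z)\to s_j(a)\neq0.$$
\end{lemma}

\begin{proof}
All but countably many points have their forward $G$-orbit in $\C^*$. By induction on $m$, it
is enough to show that if $z_k\to z\in\C^*$, then $\rho_kg_k^j(z_k)\to s_j(a)$ for $0<j<p$ and
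$g_k^p(z_k)\to G(z)$. This is clear in case (a).

In cases (b) and (c), $\rho_k\to0$ and $\eps_k/\rho_k^2$ is bounded. Put
$w_j=f_k^j(\rho_kz_k)=\rho_kg_k^j(z_k)$. Then
$$w_1=a_k\rho_kz_k+1+\frac{\eps_k}{\rho_kz_k}\to1.$$
Inductively, for $0<j<q$ we have $w_j\to s_j(a)\neq0$, and therefore
$w_{j+1}=a_kw_j+1+O(\eps_k)$. It follows that $w_q=a_k^{q-1}w_1+s_{q-1}(a_k)+O(\eps_k)$, that is,
$$g_k^q(z_k)=a_k^qz_k+\frac{s_q(a_k)}{\rho_k}+\frac{a_k^{q-1}\eps_k}{\rho_k^2}\cdot\frac1{z_k}
+O\!\left(\frac{\eps_k}{\rho_k}\right).$$
In both cases the right side tends to $G(z)$.
\end{proof}

\section{The limits of the iterates}\label{iterates}

We now find the limit of every iterate and check its stability. For $n\geq1$, put
\begin{equation}\label{Rn}
R_n(z)=\prod_{0\leq m<n/p}G^m(z)^{\,2^{n-1-mp}},\qquad
L_n=\begin{cases}(G^{n/p}R_n:R_n)&\mbox{if }p\mid n,\\ (R_n:0)&\mbox{otherwise.}\end{cases}
\end{equation}
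The factor with $m=0$ is $z^{2^{n-1}}$.

\begin{prop}\label{limit}
In each case, $L_n$ is a point of $\Ratbar_{2^n}$, and $g_k^n\to L_n$. In case {\rm(a)}, $L_n$
is the $n$-th iterate of $\Lambda_a$ as a homogeneous map, so its conjugacy class depends only
on that of $\Lambda_a$.
\end{prop}

\begin{proof}
Write $g_k(z)=a_kz+b_k+c_k/z$, and let $(P_n(z),Q_n(z))$ be the image of $(z,1)$ under the $n$-th
iterate of the homogeneous map $(z,w)\mapsto(a_kz^2+b_kzw+c_kw^2,\,zw)$. This pair represents
$g_k^n$ in $\Rat_{2^n}$. Since $Q_0=1$ and $Q_{n+1}=P_nQ_n=g_k^n\,Q_n^2$, we have
\begin{equation}\label{product}
Q_n(z)=\prod_{0\leq i<n}g_k^i(z)^{\,2^{n-1-i}},\qquad P_n(z)=g_k^n(z)\,Q_n(z).
\end{equation}
In the product, multiply each $g_k^i(z)$ with $i\equiv j$ mod $p$, $0<j<p$, by the constant
$\rho_k/s_j(a)$. This only rescales the pair $(P_n,Q_n)$, and by Lemma \ref{orbits} the factors so
modified tend to $1$. Thus the rescaled $Q_n(z)$ tends to $R_n(z)$ for all but countably many $z$.
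If $p\mid n$, the rescaled $P_n(z)$ tends to $G^{n/p}(z)R_n(z)$. If $n\equiv j$ mod $p$ with
$0<j<p$, multiply the pair once more by $\rho_k/s_j(a)$, which tends to $0$; the pair then tends to
$(R_n(z),0)$.

Polynomials of degree at most $2^n$ that converge at infinitely many points converge
coefficientwise, and $R_n\not\equiv0$. This proves the first assertion. In case (a) nothing was
rescaled, and the homogeneous maps converge to $\Lambda_a$, which gives the second.
\end{proof}

\begin{prop}\label{stable}
The point $L_n$ is stable for $n<q$ in case {\rm(a)}, and for $n\geq q$ in cases {\rm(b)} and
{\rm(c)}. For these $n$, therefore, $[f_k^n]\to[L_n]$ in $\Mbar_{2^n}$.
\end{prop}

\begin{proof}
We verify (S) with $D/2=2^{n-1}$. The reduction of $L_n$ is $G^{n/p}$ or the constant $\infty$.
Since $R_n$ is a coordinate of $L_n$, we have $d_h\leq\ord_hR_n$ for $h\in\C$.

Let $h=0$. For $1\leq m\leq n/p$, the point $G^m(0)$ is $s_m(a)$, $m$ or $\infty$ in the three
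cases, and is never $0$. So $\ord_0R_n\leq2^{n-1}$, and the reduction does not fix $0$.

Let $h\in\C^*$. As $\deg G\leq2^{p-1}$, we have $\ord_hG^m\leq2^{m(p-1)}$, and so
$$\ord_hR_n\leq\sum_{1\leq m<n/p}2^{n-1-m}<2^{n-1}.$$

Let $h=\infty$. If $G$ is nonconstant, every $G^m$ has a pole at $\infty$. Since $n\geq p$, the
first coordinate of $L_n$ is $z^{2^{n-1}}$ times at least one further iterate of $G$. Its degree
thus exceeds $2^{n-1}$, and $d_\infty<2^{n-1}$. If $G$ is constant, then $G\equiv1$ and
$L_n=(z^{2^{n-1}}:z^{2^{n-1}})$. Here $d_\infty=2^{n-1}$, and the reduction does not fix $\infty$.
\end{proof}

\section{The limits of the measures}\label{measures}

In this section we determine the limit of $\langle\mu_{f_k}\rangle=\langle\mu_{g_k}\rangle$ in $\B$.
Pass to a subsequence so that $\mu_{g_k}$ converges weakly to a probability measure $\mu$.

\begin{lemma}\label{invariance}
Let $d_h$ be the depths of $L_p=(z^{2^{p-1}}G:z^{2^{p-1}})$. Then
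\begin{equation}\label{inv}
2^p\mu=G^*\mu+\sum_hd_h\delta_h,
\end{equation}
where $G^*\mu$ is read as $0$ if $G$ is constant.
\end{lemma}

\begin{proof}
If $G$ is nonconstant, let $K=\Chat$. If $G\equiv1$, then for large $k$ the map $g_k$ sends the disk
$|z-1|<1/2$ into itself, so this disk misses the Julia set; let $K$ be its complement. In both
cases $K$ is compact and carries $\mu_{g_k}$ for large $k$.

Write $L_p=(P:Q)$. For $w=(w_0:w_1)\in K$, the form $w_1P-w_0Q$ is not zero. Its roots, with
multiplicity, are the holes of $L_p$ together with the solutions of $G(z)=w$. The roots of a nonzero
binary form depend continuously on its coefficients, and $g_k^p\to L_p$. Hence, for continuous $\psi$,
$$\sum_{g_k^p(z)=w}\psi(z)\ \longrightarrow\ \sum_{G(z)=w}\psi(z)+\sum_hd_h\psi(h)$$
uniformly in $w\in K$. Integrate against $\mu_{g_k}$. By (M), the left side gives
$2^p\int\psi\,d\mu_{g_k}$, and \eqref{inv} follows in the limit.
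\end{proof}

\begin{prop}\label{atoms}
{\rm(i)} In case {\rm(a)} with $q=\infty$, and in case {\rm(b)}, $\mu(\{0\})=1/2$.

{\rm(ii)} In case {\rm(c)}, $\mu$ is a measure $\mu_{q,\tau}$ that depends only on $q$ and $\tau$, and
its atoms all have mass less than $1/2$. If $\mu_{q,\tau'}$ is a M\"obius image of $\mu_{q,\tau}$,
then $(\tau')^2=\tau^2$.
\end{prop}

\begin{proof}
Write $\mu(z)$ for $\mu(\{z\})$.

(i) If $G\equiv1$, then \eqref{inv} reads $2\mu=\delta_0+\delta_\infty$. Otherwise $G$ has degree $1$,
and the only finite hole of $L_p$ is $0$, of depth $2^{p-1}$. Thus
$$\mu(0)=\tfrac12+2^{-p}\mu(G(0)),\qquad\mu(z)=2^{-p}\mu(G(z))\quad\mbox{for }z\in\C^*.$$
The forward orbit of $G(0)$ stays in $\C^*$, so $\mu(G(0))\leq2^{-mp}$ for every $m$. Hence
$\mu(0)=1/2$.

(ii) The difference $\sigma$ of two probability measures solving \eqref{inv} satisfies
$2^q\|\sigma\|=\|G^*\sigma\|\leq2\|\sigma\|$ in total variation. As $q\geq2$, the solution is unique.

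The holes of $L_q$ are $0$ and $\infty$, each of depth $2^{q-1}-1$, and both are simple poles of $G$.
So \eqref{inv} gives
$$\mu(0)=\mu(\infty)=\frac{2^{q-1}-1}{2^q-1}\in(0,\tfrac12),$$
and, for $z\in\C^*$,
$$\mu(z)=2^{-q}(\deg_zG)\,\mu(G(z))\leq\tfrac12\,\mu(G(z)).$$
Consequently the heaviest atoms of $\mu$ are exactly $0$ and $\infty$. The zeros $r$ and $1/r$ of $G$
have the same positive mass. Every other point of $\C^*$ is mapped into $\C^*$, so the same inequality
shows that the heaviest atoms in $\C^*$ are exactly $r$ and $1/r$.

A M\"obius map carrying $\mu_{q,\tau}$ to $\mu_{q,\tau'}$ therefore has the form $z\mapsto cz^{\pm1}$,
and it sends the zeros $r,1/r$ for $\tau$ to those for $\tau'$. Such a map preserves the ratio $r^2$ of
the two zeros up to inversion, and $\tau^2=r^2+2+r^{-2}$.
\end{proof}

\topic{Barycentering.}
Let $\omega\in\B$ be the class of the measures $\frac12(\delta_c+\delta_{-c})$, where $c$ and $-c$ are
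antipodal points of the unit sphere. It differs from every class $\langle\mu\rangle$, since its atoms
have mass $1/2$.

\begin{lemma}\label{half}
Suppose that probability measures $\mu_k$ without atoms converge weakly to a measure $\mu$ having an
atom of mass exactly $1/2$. Then $\langle\mu_k\rangle\to\omega$.
\end{lemma}

\begin{proof}
Choose M\"obius maps $A_k$ such that $A_{k*}\mu_k$ is barycentered, and let $\nu$ be the limit of these
measures along a subsequence. Along a further subsequence, either $A_k$ converges to a M\"obius map $A$,
or $A_k$ converges to a constant $c$, locally uniformly away from one point $h$. In the first case
$\nu=A_*\mu$. In the second, $\nu(\{c\})\geq1-\mu(\{h\})\geq1/2$, because no atom of $\mu$ has mass
more than $1/2$. Either way, $\nu$ has an atom $c$ of mass at least $1/2$. The Euclidean center of mass
of $\nu$ is the origin, so
$$0=\int c\cdot x\,d\nu(x)\geq\nu(\{c\})-\bigl(1-\nu(\{c\})\bigr)\geq0.$$
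Equality holds only for $\nu=\frac12(\delta_c+\delta_{-c})$.
\end{proof}

\section{The homeomorphism}\label{homeo}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $Y$ be the closure of the image of $M_2$ under
$$[f]\mapsto([f],[f^2],\ldots;\langle\mu_f\rangle)\in\Bigl(\prod_{n\geq1}\Mbar_{2^n}\Bigr)\times\B.$$
It is compact and metrizable. Write its points as $y=(x_1,x_2,\ldots;\nu)$. The projections
$y\mapsto(x_1,x_2,\ldots)$ and $y\mapsto(x_1,\nu)$ are continuous surjections onto the Hausdorff spaces
$\hat M_2$ and $X_2$, and they restrict to the identity on $M_2$. It is enough to show that both are
injective. Both retain $x_1$, so we may fix $x_1$ and consider the points $y$ over it.

If $x_1\in M_2$, there is only one such point, by the continuity of $\Phi_n$, (M) and (B). Otherwise
Lemma \ref{form} shows that $y$ is the limit of a sequence \eqref{nf}, and $x_1=[\Lambda_a]$. By (S), the
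conjugacy class of $\Lambda_a$, and with it $q$, depends only on $x_1$. By Propositions \ref{limit} and
\ref{stable} in case (a), so do the entries $x_n$ with $n<q$.

If $q=\infty$, this accounts for all the $x_n$, and $\nu=\omega$ by Proposition \ref{atoms}(i) and Lemma
\ref{half}. Again there is only one point over $x_1$.

If $q<\infty$, pass to a subsequence for which $\kappa$ exists, and use case (b) or (c). Proposition
\ref{stable} gives $x_n=[L_n]$ for $n\geq q$. Proposition \ref{atoms}, with Lemma \ref{half} and (B), gives
$$\nu=\omega\quad\mbox{if }\kappa=\infty,\qquad\qquad\nu=\langle\mu_{q,\tau}\rangle\quad\mbox{if }\kappa=\tau^2\in\C.$$
These values depend only on $q$ and $\kappa$, so $x_1$ and $\kappa$ determine $y$.

It remains to recover $\kappa$ from either projection. The class $\nu$ determines $\kappa$, by the last
display and Proposition \ref{atoms}(ii). The entry $x_q$ determines the conjugacy class of $L_q$, by (S),
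and hence that of its reduction $G$. If $\kappa=\infty$, then $G$ has degree $1$. Otherwise $G$ has degree
$2$, and its fixed point multipliers are $1$, $1$ and $1-\kappa$. So $x_q$ also determines $\kappa$, and
both projections are injective.
\qed

\section{Final remarks}\label{final}

The proof also describes the fibers of $\hat M_2\to\Mbar_2$. The fiber over $[\Lambda_a]$ is a single point
when $q=\infty$. When $q<\infty$, every $\kappa\in\Chat$ occurs. To see this, take $\kappa_k\to\kappa$ in
$\C^*$, choose $a_k\neq a$ tending to $a$ so fast that $s_q(a_k)^2/\kappa_k\to0$, and put
$\eps_k=s_q(a_k)^2/(a_k^{q-1}\kappa_k)$. So $\kappa$ identifies the fiber, as a set, with $\Chat$. Its points
share the entries $x_1,\ldots,x_{q-1}$ and are separated by $x_q$. This recovers two further results of
\cite{De2}: each point of $\hat M_2$ is determined by finitely many entries, and no finite list of iterates
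suffices for all points.

The number $\kappa$ is DeMarco's parameter $\tau^2$. In cases (b) and (c), formula \eqref{Rn} is a closed form
for the limits that she denotes by $P_{q,n}$ and $F_{q,\tau,n}$.

\end{document}
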